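\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cstar}{C$^{*}$-algebra}
\newcommand{\cstars}{C$^{*}$-algebras}
\newcommand{\cstarsub}{C$^{*}$-subalgebra}
\newcommand{\mx}{\otimes_{\max}}
\newcommand{\CAR}{M_{2^\infty}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cu}{\mathcal{O}_2}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\vspace{3mm}}
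\newenvironment{pff}[1]{\noindent{\it Proof of #1.}}{\hfill$\square$\vspace{3mm}}

\title{Maximal tensor products of\\ quasi-diagonal C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a simple unital \cstarsub\ of the CAR algebra whose
maximal tensor square has $\Cu\otimes\K$ as an ideal. Thus
quasi-diagonality does not pass to maximal tensor products even when
the factors are simple, exact and AF-embeddable. More generally, the
maximal tensor product of any two separable \cstars\ is, after
stabilization, an ideal of the maximal tensor product of two
residually finite-dimensional ones.
\medskip

MSC(2020) 46L06, 46L05, 22D55
\end{abstract}

\section{Introduction}

Quasi-diagonality is one of the basic finite-dimensional
approximation properties of \cstars; accounts of the theory can be
found in \cite{Br04,BO}. It is usually verified in one well-chosen
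representation, and so it is hard to control under constructions
defined by a universal property. Our subject is its behaviour under
the maximal tensor product. We shall see that strong approximation
properties of the two factors place almost no restriction on the
ideals of the product.

By a theorem of Voiculescu \cite{Voi91} a separable unital \cstar\ $A$
is {\em quasi-diagonal} if and only if there are unital completely
positive (CP) maps $\varphi_k\colon A\to M_{d_k}$ with
$\|\varphi_k(xy)-\varphi_k(x)\varphi_k(y)\|\to0$ and
$\|\varphi_k(x)\|\to\|x\|$ for $x,y\in A$. A non-unital \cstar\ is
quasi-diagonal when its unitization is. The property passes to
subalgebras, and it forces every isometry to be a unitary. It holds
for AF algebras, such as the CAR algebra $\CAR$, and for residually
finite-dimensional (RFD) algebras, i.e.\ those with a separating
family of finite-dimensional representations. We write $\otimes$ for
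the minimal tensor product, $\K$ for the compact operators on a
separable infinite-dimensional Hilbert space and $\Cu$ for the Cuntz
algebra.

If $A$ and $B$ are quasi-diagonal then so is $A\otimes B$. Brown asked
whether the same is true of $A\mx B$ (see Proposition~7.5 and
Question~7.6 of \cite{Br04}). This is clearly so if one factor is
nuclear. It is also so for two full free group \cstars, by homotopy
invariance (see \cite{Oz13}). The general question was recently
answered in the negative by Moradi \cite{Mo}, who used a Kazhdan
projection to obtain a non-unitary isometry in a maximal tensor
square. Kazhdan projections also produce non-unitary isometries in
full group \cstars\ \cite{Ec} and in minimal tensor products of stably
finite \cstars\ \cite{Oz26}.

As far as we know Brown's question has remained open for exact
\cstars, and also for simple ones. In the exact case there is an
obstacle to the use of property (T): a Kazhdan group of unitaries in
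an exact quasi-diagonal \cstar\ can only generate a finite-dimensional
subalgebra (Remark~\ref{obstacle}). We settle both cases with one
example.

\begin{theo}\label{main}
There is a simple unital \cstarsub\ $A$ of $\CAR$, with a unique
tracial state, such that $A\mx A$ has an ideal isomorphic to
$\Cu\otimes\K$. In particular $A\mx A$ contains a non-unitary isometry
and is not quasi-diagonal.
\end{theo}

The algebra $A$ is exact and AF-embeddable. It is also strongly
quasi-diagonal in the sense of \cite{Had}, since each of its non-zero
representations is faithful and contains no non-zero compact operator
in its range (see Theorem~3.11 of \cite{Br04}). The minimal tensor
square $A\otimes A$ is again a subalgebra of $\CAR$. By contrast
$A\mx A$ contains every separable exact \cstar, because $\Cu$ does
\cite{KP}.

The Cuntz algebra plays no special role here.

\begin{theo}\label{univ}
With each separable \cstar\ $D$ one can associate a separable unital
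RFD \cstar\ $E(D)$ and a separable simple unital quasi-diagonal
\cstar\ $A(D)$ with a unique tracial state so that the following hold.
\begin{enumerate}
\item For all separable $D_1,D_2$ the algebra $E(D_1)\mx E(D_2)$ has
an ideal isomorphic to $(D_1\mx D_2)\otimes\K$.
\item For all separable $D_1,D_2$ the algebra $A(D_1)\mx A(D_2)$ has
an ideal isomorphic to $(D_1\mx D_2)\otimes\CAR\otimes\K$.
\item If $D$ is exact then $E(D)$ and $A(D)$ embed unitally into
$\CAR$.
\end{enumerate}
\end{theo}

Taking $D_1=D_2=D\oplus\C$ gives the following.

\begin{cor}
For any separable \cstar\ $D$ the stabilization $D\otimes\K$ is an
ideal of the maximal tensor square of an RFD \cstar, and $D$ embeds
into the maximal tensor square of a simple quasi-diagonal \cstar.
\end{cor}

All these ideals disappear in the minimal tensor product, and it is
convenient to have a notation for the place where they lie.

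\begin{definition}
For \cstars\ $A$ and $B$ we denote by $N(A,B)$ the kernel of the
canonical map of $A\mx B$ onto $A\otimes B$.
\end{definition}

Theorems~\ref{main} and \ref{univ} are derived from a statement about
one fixed subalgebra of a suspension.

\begin{theo}\label{susp}
There are a separable exact \cstar\ $Y$ and a \cstarsub\ $X$ of
$C_0(-1,1)\otimes Y$ such that, for all \cstars\ $D_1$ and $D_2$, the
algebra $N(X\otimes D_1,X\otimes D_2)$ has an ideal isomorphic to
$(D_1\mx D_2)\otimes\K$.
\end{theo}

The point is that $X\otimes D$ lies in a cone. It is therefore
quasi-diagonal for every $D$, by Voiculescu's homotopy theorem
\cite{Voi91}. To construct $X$ we deform the regular representation of
a lattice $\Gamma$ in $\Sp(4,\R)$ along a norm-continuous path of
projective representations. The sections over an open interval form an
algebra $I$ without non-zero projections. But property (T) for a
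central extension of $\Gamma$ gives a projection in
$I\mx C^*_r(\Gamma)$ which is supported at a single point of the
interval (Lemmas~\ref{kaz} and \ref{corner}). The second factor here
is not quasi-diagonal. We remedy this by setting
$X=I\otimes C^*_r(\Gamma)$ and pairing the algebra $I$ in each copy of
$X$ with the algebra $C^*_r(\Gamma)$ in the other copy.

Several ingredients come from earlier work. A Kazhdan projection in
the maximal tensor square of a reduced group \cstar\ was used by
Skandalis \cite{Sk}. That tensor products can destroy the continuity
of a field of \cstars\ was shown by Kirchberg and Wassermann \cite{KW}
(see also \cite{Bl}). The interplay of property (T) with nearly
trivial 2-cocycles was exploited for lifting problems in \cite{ISW}.
The passage from RFD algebras to simple ones is the construction of
Goodearl \cite{Go} and Dadarlat \cite{Da}; what we add to it is the
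computation of $N(A,B)$ and a choice of multiplicities which keeps the
limit inside $\CAR$.

In Section~2 we prove Theorem~\ref{susp}. In Section~3 we replace a
quasi-diagonal \cstar\ by an RFD algebra and then by a simple algebra
while keeping track of $N(\,\cdot\,,B)$, and deduce
Theorems~\ref{main} and \ref{univ}. Section~4 contains two further
examples, one involving a reduced group \cstar\ and the other
$\prod_nM_n$.

\section{Kazhdan projections and suspensions}

We use the following standard facts (see Chapter~3 of \cite{BO}). The
functor $\,\cdot\mx B$ preserves short exact sequences and inductive
limits. In particular $J\mx B$ is an ideal of $A\mx B$ when $J$ is an
ideal of $A$. The functor $\,\cdot\otimes B$ preserves inclusions,
inductive limits with injective connecting maps, and those short exact
sequences which have a contractive CP section.

Let $\Gamma$ be a torsion-free subgroup of finite index in
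$\Sp(4,\Z)$, e.g.\ the principal congruence subgroup of level three.
Let $\tG$ be its inverse image in the universal covering group of
$\Sp(4,\R)$. We denote the quotient map of $\tG$ onto $\Gamma$ by
$g\mapsto\dot g$. Its kernel is an infinite cyclic central subgroup;
let $z$ be a generator. Let $\lambda$ and $\rho$ be the left and right
regular representations of $\Gamma$ on $\ell^2(\Gamma)$ and set
$C=C^*_r(\Gamma)$. We regard $\rho$ also as a representation of $C$.
We need four known properties of these groups.

\begin{enumerate}
\item[(a)] The group $\tG$ has property (T) (Theorem~1.7.1 and
Example~1.7.13 of \cite{BHV}). Hence $C^*(\tG)$ contains the {\em
Kazhdan projection}, whose image in each unitary representation is the
projection onto the invariant vectors \cite{AW}.
\item[(b)] There are a function $\phi\colon\tG\to\R$ and a constant
$M$ such that $\phi(zg)=\phi(g)+1$ and
$|\phi(gg')-\phi(g)-\phi(g')|\leq M$ for $g,g'\in\tG$. This is the
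Maslov quasi-morphism of the covering group, suitably normalized
\cite{BG}.
\item[(c)] The linear group $\Gamma$ is exact \cite{GHW}.
Equivalently, the \cstar\ generated by $\lambda(\Gamma)$ and
$\ell^\infty(\Gamma)$ on $\ell^2(\Gamma)$ is nuclear (Theorem~5.1.6 of
\cite{BO}).
\item[(d)] The canonical trace $\tau$ is the only tracial state of
$C$. This follows from \cite{BCH} since $\Gamma$ is isomorphic to a
lattice in $\Sp(4,\R)/\{\pm1\}$.
\end{enumerate}

By (b) each $h\in\Gamma$ has exactly one lift $s(h)\in\tG$ with
$0\leq\phi(s(h))<1$. For $g\in\tG$ and $h\in\Gamma$ define an integer
$c(g,h)$ by
$$
g\,s(h)=z^{c(g,h)}s(\dot gh).
$$
For $t\in\R$ define a unitary $\lambda_t(g)$ on $\ell^2(\Gamma)$ by
$$
\lambda_t(g)\delta_h=e^{itc(g,h)}\delta_{\dot gh}.
$$

\begin{lem}\label{path}
Each $\lambda_t$ is a unitary representation of $\tG$, with
$\lambda_t(z)=e^{it}1$ and $\lambda_0(g)=\lambda(\dot g)$. There is a
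separable exact \cstar\ $Z$ on $\ell^2(\Gamma)$ such that
$t\mapsto\lambda_t(g)$ is a norm-continuous function from $\R$ into
$Z$ for every $g\in\tG$.
\end{lem}
\begin{pf}
Since $z$ is central we have $c(gg',h)=c(g,\dot g'h)+c(g',h)$ and
$c(z,h)=1$. This gives the first statement. By (b),
$$
c(g,h)=\phi(gs(h))-\phi(s(\dot gh)),
$$
and so $|c(g,h)|\leq|\phi(g)|+M+1$ for all $h$. Thus multiplication by
$c(g,\,\cdot\,)$ is a bounded self-adjoint operator
$c_g\in\ell^\infty(\Gamma)$, and
$\lambda_t(g)=\lambda(\dot g)e^{itc_g}$. Let $Z$ be the \cstar\
generated by $\lambda(\Gamma)$ and the countably many $c_g$. It is
exact by (c).
\end{pf}

Let $u(g)\in C([-1,1],Z)$ be the unitary $t\mapsto\lambda_t(g)$. We
define $I_1$ to be the closed linear span of the elements $fu(g)$ with
$f\in C[-1,1]$ and $g\in\tG$, and $I$ to be the closed linear span of
those with $f\in C_0(-1,1)$. Then $I_1$ is a unital \cstar, $I$ is an
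ideal of $I_1$ and $I\subset C_0(-1,1)\otimes Z$. Evaluation
$a\mapsto a(0)$ maps both $I_1$ and $I$ onto $C$.

Let $B$ be a unital \cstar\ and $w$ a unitary representation of
$\Gamma$ in $B$. Then
$$
v(g)=u(g)\otimes w(\dot g)
$$
is a unitary representation of $\tG$ in $I_1\mx B$. We denote by $p_w$
the image of the Kazhdan projection under $v$. Thus $v(g)p_w=p_w$ for
all $g\in\tG$.

\begin{lem}\label{kaz}
One has $(f\otimes1)p_w=f(0)p_w$ for $f\in C[-1,1]$, and
$p_w\in N(I,B)$.
\end{lem}
\begin{pf}
The functions $f$ which satisfy the equality form a \cstarsub\ of
$C[-1,1]$ containing the constants. Since $v(z)=u(z)\otimes1$ it
contains $t\mapsto e^{it}$, which separates the points of $[-1,1]$.
Hence the equality holds for all $f$. Choosing $f\in C_0(-1,1)$ with
$f(0)=1$ we see that $p_w$ lies in the ideal $I\mx B$. Its image in
$I\otimes B$ is a projection in $C_0((-1,1),Z\otimes B)$ and is
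therefore zero.
\end{pf}

Now take $B=C$ and $w=\lambda$, and write $p=p_\lambda$. Define a
representation $\pi$ of $I_1\mx C$ on $\ell^2(\Gamma)$ by
$\pi(a\otimes b)=a(0)\rho(b)$.

\begin{lem}\label{corner}
Let $J$ be the ideal of $I_1\mx C$ generated by $p$. Then
$J\subset N(I,C)$ and $\pi$ maps $J$ isomorphically onto the compact
operators on $\ell^2(\Gamma)$.
\end{lem}
\begin{pf}
Since $N(I,C)$ is an ideal of $I_1\mx C$ the inclusion follows from
Lemma~\ref{kaz}. Let $e$ be the identity of $\Gamma$. The vector
$\delta_e$ is invariant under $\pi(v(g))=\lambda(\dot g)\rho(\dot g)$.
Hence $\pi(p)\delta_e=\delta_e$, and in particular $p\neq0$.

Let $\omega$ be a state of $I_1\mx C$ with $\omega(p)=1$. Then
$\omega(x)=\omega(xp)=\omega(px)$ for all $x$, and so
$\omega(v(g)xv(g)^*)=\omega(x)$. Thus the state
$b\mapsto\omega(1\otimes b)$ of $C$ is invariant under conjugation by
$\lambda(\Gamma)$. It is therefore tracial, and equal to $\tau$ by
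(d). Lemma~\ref{kaz} and the relation $v(g)p=p$ give
$$
(fu(g)\otimes1)p=f(0)(1\otimes\lambda(\dot g)^*)p .
$$
It follows that
$$
\omega(fu(g)\otimes b)=f(0)\,\tau(b\lambda(\dot g)^*)
$$
for $f\in C[-1,1]$, $g\in\tG$ and $b\in C$. This determines $\omega$.
So the corner $p(I_1\mx C)p$ has only one state, i.e.\ it is $\C p$.

Consequently $J$ is Morita equivalent to $\C$ and hence simple. Since
$\pi(p)\neq0$ the restriction $\pi|_J$ is injective. Furthermore
$\pi(p)\pi(x)\delta_e=\pi(pxp)\delta_e\in\C\delta_e$ for all $x$, and
$\delta_e$ is cyclic for $\pi$. Hence $\pi(p)$ is the projection onto
$\C\delta_e$, and the operators $\pi(xpy)$ span a dense subspace of
the compact operators.
\end{pf}

\begin{pff}{Theorem~\ref{susp}}
Set $X=I\otimes C$ and $Y=Z\otimes C$. Then $Y$ is separable and
exact, because $C\subset Z$, and $X\subset C_0(-1,1)\otimes Y$.

Write $D=D_1\mx D_2$ and
$$
P=(I\mx C)\mx(I\mx C)\mx D .
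$$
By the universal property of the maximal tensor product there is a
surjective homomorphism
$q\colon P\to(X\otimes D_1)\mx(X\otimes D_2)$ such that
$$
q\big((a\otimes b)\otimes(a'\otimes b')\otimes(d_1\otimes d_2)\big)
=(a\otimes b'\otimes d_1)\otimes(a'\otimes b\otimes d_2)
$$
for $a,a'\in I$, $b,b'\in C$ and $d_i\in D_i$. Note that $b$ and $b'$
have been interchanged. Since $J\cong\K$ is an ideal of $I\mx C$, the
algebra $P$ has the ideal
$$
P_0=J\otimes J\otimes D\cong D\otimes\K .
$$
Its image $q(P_0)$ is an ideal of $(X\otimes D_1)\mx(X\otimes D_2)$.

The composition of $q$ with the map onto
$(X\otimes D_1)\otimes(X\otimes D_2)$ factors through
$(I\otimes C)\mx(I\otimes C)\mx D$. Since $J\subset N(I,C)$ it
vanishes on $P_0$. Thus $q(P_0)\subset N(X\otimes D_1,X\otimes D_2)$.

It remains to show that $q$ is injective on $P_0$. Let $\sigma$ be a
faithful non-degenerate representation of $D$ on $\Hil$, given by
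commuting representations $\sigma_i$ of $D_i$. On
$\ell^2(\Gamma)\otimes\ell^2(\Gamma)\otimes\Hil$ set
\begin{align*}
\Pi_1(a\otimes b'\otimes d_1)&=a(0)\otimes\rho(b')\otimes\sigma_1(d_1),\\
\Pi_2(a'\otimes b\otimes d_2)&=\rho(b)\otimes a'(0)\otimes\sigma_2(d_2).
\end{align*}
Each $\Pi_i$ is a spatial tensor product of three representations, so
it is a representation of the minimal tensor product $X\otimes D_i$.
The ranges of $\Pi_1$ and $\Pi_2$ commute, since they do so in each of
the three tensor positions. They therefore define a representation
$\Pi$ of $(X\otimes D_1)\mx(X\otimes D_2)$, and
$\Pi\circ q=\pi\otimes\pi\otimes\sigma$. The latter is faithful on
$P_0$ by Lemma~\ref{corner}.
\end{pff}

The group $\tG$ is represented only in the multiplier algebra of $I$.
The following remark, which is not used elsewhere, explains why. It is
a variant of an argument of Brown \cite{Br06b}.

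\begin{remark}\label{obstacle}
If a unital exact quasi-diagonal \cstar\ $B$ is generated by a unitary
representation of a discrete Kazhdan group then $B$ is
finite-dimensional.
\end{remark}

Indeed, by property (T) each finite-dimensional irreducible
representation $\sigma$ of $B$ is supported by a central projection
$z_\sigma\in B$. If $\omega$ is an amenable tracial state of $B$ then
exactness implies that $\pi_\omega(B)''$ is hyperfinite \cite{Br06a}.
Being generated by a Kazhdan group it is then a direct sum of matrix
algebras \cite{Ro}, and so $\sum_\sigma\omega(z_\sigma)=1$. If there
were infinitely many inequivalent $\sigma$, a cluster point of their
normalized characters would violate this equality. Hence
$z_0=\sum_\sigma z_\sigma$ is a finite sum. If $z_0\neq1$ then the
unital quasi-diagonal algebra $(1-z_0)B$ has an amenable tracial
state, which violates the equality again.

\section{Residually finite-dimensional and simple algebras}

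The algebras $X\otimes D$ have no non-zero projections and are far
from simple. We now show that they can be improved without losing the
kernel.

\begin{theo}\label{improve}
Let $A_0$ be a separable quasi-diagonal \cstar. There are a separable
unital RFD \cstar\ $E$ and a separable simple unital quasi-diagonal
\cstar\ $A$ with a unique tracial state such that
$$
N(E,B)\cong N(A_0,B),\qquad
N(A,B)\cong N(A_0,B)\otimes\CAR\otimes\K
$$
for every \cstar\ $B$. If $A_0$ is AF-embeddable then $E$ and $A$ can
be chosen to be unital \cstarsub s of $\CAR$.
\end{theo}

The results stated in the introduction follow at once.
\smallskip

\begin{pff}{Theorem~\ref{univ}}
With $X$ and $Y$ as in Theorem~\ref{susp}, the algebra $X\otimes D$ is
contained in the cone $C_0(-1,1]\otimes(Y\otimes D)$. The cone over
any \cstar\ is quasi-diagonal \cite{Voi91}, and the cone over a
separable exact \cstar\ is AF-embeddable (Proposition~2 of
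\cite{Oz03}). So $X\otimes D$ is quasi-diagonal, and is AF-embeddable
if $D$ is exact. Let $E(D)$ and $A(D)$ be the algebras given by
Theorem~\ref{improve} for $A_0=X\otimes D$. Then (3) holds.

Set $N_0=N(X\otimes D_1,X\otimes D_2)$. Since $N(\,\cdot\,,\,\cdot\,)$
is symmetric we may apply Theorem~\ref{improve} in each variable in
turn. This gives
$$
N(E(D_1),E(D_2))\cong N_0,\qquad
N(A(D_1),A(D_2))\cong N_0\otimes\CAR\otimes\K ,
$$
where we have used that $\CAR\otimes\K$ is isomorphic to its tensor
square. An ideal of an ideal is an ideal, so (1) and (2) follow from
Theorem~\ref{susp}.
\end{pff}

\begin{pff}{Theorem~\ref{main}}
Take $A=A(\Cu)$ and recall that $\Cu$ is nuclear and
$\Cu\otimes\Cu\otimes\CAR\cong\Cu$ \cite{KP}. The resulting ideal
contains a partial isometry $x$ with $xx^*\leq x^*x$ and
$xx^*\neq x^*x$. Then $x+1-x^*x$ is a non-unitary isometry.
\end{pff}

We divide the proof of Theorem~\ref{improve} into three lemmas.

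Let $A_0^+$ be the algebra obtained by adjoining a new unit to $A_0$.
By a {\em lift} of $A_0$ we mean a unital \cstarsub\ $E$ of a product
$\prod_{k=1}^\infty M_{d_k}$ with $d_1=1$ which fits into an exact
sequence
$$
0\longrightarrow\textstyle\bigoplus_kM_{d_k}\longrightarrow E
\longrightarrow A_0^+\longrightarrow0
$$
having a unital CP section. A lift is separable, and it is RFD since
the coordinate representations $\pi_k\colon E\to M_{d_k}$ separate its
points. Lifts exist. Take maps $\varphi_k\colon A_0^+\to M_{d_k}$ as
in the introduction, with $\varphi_1$ a state, and let $E$ consist of
the sequences $(x_k)$ such that $\|x_k-\varphi_k(a)\|\to0$ for some
$a\in A_0^+$.

\begin{lem}\label{lift}
If $E$ is a lift of $A_0$ then $N(E,B)\cong N(A_0,B)$ for every
\cstar\ $B$.
\end{lem}
\begin{pf}
Let $F=\bigoplus_kM_{d_k}$. The commutative diagram
$$
\begin{array}{ccccccccc}
0&\to&F\mx B&\to&E\mx B&\to&A_0^+\mx B&\to&0\\
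&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&F\otimes B&\to&E\otimes B&\to&A_0^+\otimes B&\to&0
\end{array}
$$
has exact rows, the second because of the CP section. The left
vertical map is bijective since $F$ is nuclear. By the snake lemma
$N(E,B)$ is mapped isomorphically onto $N(A_0^+,B)$. In the
corresponding diagram for the split sequence
$0\to A_0\to A_0^+\to\C\to0$ the right vertical map is bijective.
Hence $N(A_0^+,B)=N(A_0,B)$.
\end{pf}

Fix a lift $E$. We denote by $\Tr$ the usual trace and by $\tr$ the
normalized trace of a matrix algebra. We call a tracial state of
$\prod_kM_{d_k}$ {\em dyadic} if it has the form
$\sum_kw_k\Tr\circ\pi_k$ with every $w_k$ a strictly positive element
of $\Z[1/2]$. Such states exist, since one can choose the $w_k$
successively with $0<1-\sum_{j\leq k}d_jw_j<1/k$.

Starting from a dyadic state $\tau_1$ we construct dyadic states
$\tau_n$ and finite-dimensional representations $\rho_n$ of
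$\prod_kM_{d_k}$. Suppose that $\tau_n=\sum_kw_k\Tr\circ\pi_k$ is
given. Choose $l\geq n$ such that
$$
r=1-\sum_{k\leq l}d_kw_k<w_1 .
$$
Set $w'_1=w_1+r$ and $w'_k=w_k$ for $2\leq k\leq l$. These numbers
belong to $\Z[1/2]$ and satisfy $0<w'_k<2w_k$. Also
$\sum_{k\leq l}d_kw'_k=1$, because $d_1=1$. Let $m_n\geq2$ be a power
of two such that all $m_nw'_k$ are integers, and let $\rho_n$ be the
direct sum over $k\leq l$ of $m_nw'_k$ copies of $\pi_k$. Then
$\rho_n$ has dimension $m_n$, it contains $\pi_1,\ldots,\pi_n$, and
\begin{equation}\label{rec}
\tau_{n+1}=2\tau_n-\tr\circ\rho_n
\end{equation}
is again a dyadic state.

Define a unital embedding
$\psi_n\colon E\to M_2\otimes M_{m_n}\otimes E$ by
\begin{equation}\label{emb}
\psi_n(x)=e_{11}\otimes1\otimes x+e_{22}\otimes\rho_n(x)\otimes1 .
\end{equation}
For $n\geq1$ let $R_n=\bigotimes_{j<n}(M_2\otimes M_{m_j})$, with
$R_1=\C$, and $A_n=R_n\otimes E$. We define $A$ to be the inductive
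limit of the $A_n$ under the embeddings
$\id\otimes\psi_n\colon A_n\to A_{n+1}$.

\begin{lem}\label{simple}
The \cstar\ $A$ is separable, simple, unital and quasi-diagonal and
has a unique tracial state. Moreover
$N(A,B)\cong N(E,B)\otimes\CAR\otimes\K$ for every \cstar\ $B$.
\end{lem}
\begin{pf}
Each $A_n$ is RFD, and its finite-dimensional representations extend
to unital CP maps on $A$ by Arveson's theorem. Hence $A$ is
quasi-diagonal.

A non-zero ideal of $A$ contains a non-zero element $x$ of some $A_n$.
Choose $k$ with $(\id\otimes\pi_k)(x)\neq0$. By the first term of
(\ref{emb}) the same is true of the image of $x$ in each later
algebra, so we may suppose that $n\geq k$. Then
$(\id\otimes\rho_n)(x)\neq0$. Multiplying the image of $x$ in
$A_{n+1}$ by the matrix unit $e_{22}$ of the new factor $M_2$ we obtain
a non-zero element of the matrix algebra $R_{n+1}\otimes1$. Thus the
ideal contains $1$, and $A$ is simple.

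By (\ref{rec}) the states $\tr\otimes\tau_n$ of $A_n$ are compatible
and define a tracial state of $A$. Any tracial state of $A$ restricts
to $\tr\otimes\tau'_n$ on $A_n$, where the $\tau'_n$ are tracial states
of $E$ which also satisfy (\ref{rec}). Then
$\|\tau'_n-\tau_n\|=2^{-j}\|\tau'_{n+j}-\tau_{n+j}\|\leq2^{1-j}$ on
$E$ for all $j$. This proves uniqueness.

The maximal and minimal tensor products of $A$ with $B$ are the
inductive limits of those of $A_n$ with $B$. Since an inductive limit
of short exact sequences is exact, $N(A,B)$ is the inductive limit of
the algebras $N(A_n,B)=R_n\otimes N(E,B)$. The homomorphism
$\rho_n\otimes\id\colon E\mx B\to M_{m_n}\otimes B$ factors through
$E\otimes B$ and so vanishes on $N(E,B)$. Hence only the first term of
(\ref{emb}) contributes, and the connecting maps are
$$
x\otimes y\mapsto(x\otimes e_{11}\otimes1)\otimes y,
\qquad x\in R_n,\ y\in N(E,B).
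$$
The inductive limit of the $R_n$ under
$x\mapsto x\otimes e_{11}\otimes1$ is
$\K\otimes\bigotimes_jM_{m_j}\cong\K\otimes\CAR$. This gives the last
statement.
\end{pf}

\begin{lem}\label{car}
If $A_0$ is AF-embeddable then the lift $E$ and the dyadic state
$\tau_1$ can be chosen so that $A$ embeds unitally into $\CAR$.
\end{lem}
\begin{pf}
We may suppose that $A_0^+$ is a unital subalgebra of the closure of
$\bigcup_nF_n$, where $\C1=F_1\subset F_2\subset\cdots$ are
finite-dimensional \cstars\ with a common unit. Listing the simple
summands of $F_1,F_2,\ldots$ in order we identify $\prod_nF_n$ with a
product $\prod_kM_{d_k}$ with $d_1=1$.

Let $\widetilde E\subset\prod_nF_n$ be the algebra of all convergent
sequences (cf.\ Section~2 of \cite{KR}). It is an AF algebra, since
the sequences which are constant from the $n$-th place on form a
finite-dimensional subalgebra and the union of these subalgebras is
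dense. Let $E\subset\widetilde E$ consist of the sequences whose limit
lies in $A_0^+$. If $\varphi_n$ is a conditional expectation onto
$F_n$ then $\varphi_n(a)\to a$ for $a\in A_0^+$. Thus
$a\mapsto(\varphi_n(a))$ is a unital CP section of the limit map, and
$E$ is a lift of $A_0$.

Let $\mu_n$ be the trace of $F_n$ which has the value $2^{-a_n}$ on
every minimal projection. Here $a_1=0$ and the integers $a_n$ increase
so rapidly that $\mu_{n+1}(1)<2^{-a_n}$. Then $\mu_n(1)\to0$, and
$\mu_n-\mu_{n+1}|_{F_n}$ has a strictly positive value in $\Z[1/2]$ on
each minimal projection of $F_n$. Hence
$$
\tau_1(x)=\sum_{n=1}^\infty(\mu_n-\mu_{n+1})(x_n),\qquad x=(x_n),
$$
is a dyadic state. If $x$ is constant from the $n$-th place on then
$$
\tau_1(x)=\sum_{j<n}(\mu_j-\mu_{j+1})(x_j)+\mu_n(x_n).
$$
It follows that $\tau_1$ maps $K_0(\widetilde E)$ into $\Z[1/2]$. By
(\ref{rec}) so does every $\tau_n$.

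Formula (\ref{emb}) makes sense on $\widetilde E$ and defines a unital
AF algebra $\widetilde A=\lim_nR_n\otimes\widetilde E$ containing $A$.
The states $\tr\otimes\tau_n$ define a tracial state of
$\widetilde A$. It is faithful, since it is faithful on each
$R_n\otimes\widetilde E$. As the size of $R_n$ is a power of two it
induces a positive unital homomorphism of $K_0(\widetilde A)$ into
$\Z[1/2]=K_0(\CAR)$. By the existence theorem for AF algebras
\cite{El} this is induced by a unital homomorphism of $\widetilde A$
into $\CAR$. The latter preserves the traces and so is injective.
\end{pf}

\begin{pff}{Theorem~\ref{improve}}
Choose a lift $E$ and a dyadic state $\tau_1$, using Lemma~\ref{car}
if $A_0$ is AF-embeddable, and form $A$ as above. The conclusions
follow from Lemmas~\ref{lift}, \ref{simple} and \ref{car}, since
$E=A_1$ is a unital subalgebra of $A$.
\end{pff}

\section{Further examples}

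We keep the notation of Section~2. The algebra $I$ is an ideal of a
reduced group \cstar, and this gives an example which requires no
inductive limit.

\begin{example}
Let $H$ be the quotient of $\R\times\tG$ by the central subgroup
generated by $(-1,z)$, and let $G$ be the one-dimensional Lie group
$H\times\Gamma\times\Gamma$. Then $C^*_r(G)$ is AF-embeddable but
$C^*_r(G)\mx C^*_r(G)$ is not quasi-diagonal.
\end{example}

To see this identify $H$ with $\R\times\Gamma$ by sending $(x,h)$ to
the class of $(x,s(h))$. Left multiplication by $g\in\tG$ becomes
$(x,h)\mapsto(x+c(g,h),\dot gh)$. After a Fourier transformation in
$x$ the algebra $C^*_r(H)$ is therefore the closed linear span of the
functions $t\mapsto f(t)\lambda_t(g)$ with $f\in C_0(\R)$ and
$g\in\tG$. So it is contained in $C_0(\R)\otimes Z$ and has $I$ as an
ideal. Hence $C^*_r(G)=C^*_r(H)\otimes C\otimes C$ is AF-embeddable by
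\cite{Oz03} and has $X\otimes C$ as an ideal. By Theorem~\ref{susp}
its maximal tensor square contains $C\mx C$ and thus $C$. But $C$ is
not quasi-diagonal, by Rosenberg's theorem (the appendix of
\cite{Had}), since $\Gamma$ is not amenable.
\hfill$\square$\vspace{3mm}

One factor may also be prescribed, provided that it carries the
regular character of $\Gamma$.

\begin{prop}
There is a simple unital \cstarsub\ $A$ of $\CAR$ with the following
property. If a unital \cstar\ $B$ has a tracial state $\omega$ and a
unitary representation $w$ of $\Gamma$ such that $\omega(w(h))=0$ for
$h\neq e$, then $A\mx B$ contains a copy of $\Cu$. This applies in
particular to $B=\prod_nM_n$.
\end{prop}
\begin{pf}
The algebra $I\otimes\Cu$ lies in the cone over $Z\otimes\Cu$ and so
is AF-embeddable. Let $A$ be given by Theorem~\ref{improve} for
$A_0=I\otimes\Cu$. Since $\Cu$ is nuclear we have
$N(A_0,B)\cong N(I,B)\otimes\Cu$. By Lemma~\ref{kaz} it suffices to
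show that $p_w\neq0$.

Let $B$ act on $L^2(B,\omega)$ by left multiplication. Right
multiplication by $w(h)^*$ defines a representation of $\Gamma$ in the
commutant. The commutant has a faithful tracial state which restricts
to the regular character, so this representation extends to $C$.
Composing it with $a\mapsto a(0)$ we obtain a representation of
$I_1\mx B$ in which the cyclic vector is invariant under all $v(g)$.
Hence $p_w\neq0$.

Finally $\Gamma$ has a strictly decreasing sequence of normal
subgroups $\Gamma_j$ of finite index $n_j$ with trivial intersection.
Let the $n_j$-th coordinate of $w$ be the regular representation of
$\Gamma/\Gamma_j$ and let the other coordinates be trivial. Any cluster
point of the tracial states $x\mapsto\tr(x_{n_j})$ of $\prod_nM_n$ will
serve as $\omega$.
\end{pf}

Exactness is one of the two standard weakenings of nuclearity which
one might hope to use in Brown's question, and we have shown that it
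does not suffice. Our method does not decide the question for the
other one.
\medskip

\noindent{\bf Problem} {\em If $A$ and $B$ are quasi-diagonal and both
have the local lifting property, is $A\mx B$ quasi-diagonal?}

\end{document}
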